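# Chaotic tunneling through and over the barrier: exact width statistics with scarring, and the hydrogen atom in parallel fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact mean density of resonances for a time-reversal invariant chaotic system modeled by the circular orthogonal ensemble. The result holds for any matrix size, any number of open channels, any barrier transmissions and any energy-dependent short-time dynamics. It extends the scar-modified Porter-Thomas law of Delande and Zakrzewski through the ionization threshold, and predicts a power-law tail at a critical transmission. For hydrogen in parallel fields, we obtain analytically the scar amplitude, the phase that was previously fitted, and a factor that accounts for the reported 5% deficit of the mean width.

## I. Introduction

A particle trapped in a chaotic well escapes at a rate that varies erratically from state to state. For one weakly transmitting channel, random matrix theory (RMT) predicts the Porter-Thomas distribution [1], which Creagh and Whelan extended to multidimensional barriers [2]. This picture changes when the tunneling path continues inside the well as a short periodic orbit. The states are then scarred [3], and their rates are modulated by the action of the orbit [4,5].

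Delande and Zakrzewski [6] studied this effect in the hydrogen atom in parallel electric and magnetic fields. They described the rescaled widths $y$ by

$$
P(y)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{e^{-y/2\bar y(\theta)}}{\sqrt{2\pi y\,\bar y(\theta)}},\qquad
\bar y(\theta)=\frac{1-R^2}{1+R^2-2R\cos\theta}. \tag{1}
$$

Here $R$ is the return amplitude along the field axis, and $\theta=S/\hbar-\phi$ involves the action $S$ of the axial orbit. They computed $R$ from the stability of the orbit and fitted $\phi$. Their mean width was $0.95\pm0.03$ times the predicted one, a difference they left open. Equation (1) and the more general theory of Creagh, Lee and Whelan [5] both assume an opaque barrier and infinitely many levels per period of $\theta$.

Transparent barriers have been treated by other methods. Sommers, Fyodorov and Titov [7] used supersymmetry to obtain the width distribution for infinitely large real symmetric matrices with constant couplings. Resonance densities have also been related to reflection statistics in absorbing systems [8,9]. Finite matrices have been treated for a single constant coupling [10,11]; see [12] for a recent review. Without time-reversal symmetry, Wei and Fyodorov [13] found the eigenvalue density of a random unitary matrix multiplied by an arbitrary fixed matrix. They posed the symmetric case, which is the one relevant to atoms, as an open problem. The recent exact results for complex symmetric matrices [14] concern the Gaussian ensemble and do not cover it.

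We have three aims. First, we solve the symmetric case exactly. This gives the density of resonances for any short-time dynamics and any opening. Second, we calculate $R$, $\phi$ and the barrier transmission analytically for hydrogen. Third, we use these results to follow the width distribution from deep tunneling to classically allowed ionization.

The random matrix formula is proved in Appendix A. Its use for the atom rests, as does Eq. (1), on the hypothesis that RMT describes the long-time dynamics. The atomic parameters are leading-order semiclassical results. No new numerical experiment is reported.

## II. The density of resonances for arbitrary transmission

Let us separate the chaotic core from the rest of the system by a surface of section carrying $N$ modes. The core is represented by a matrix $U$ of the circular orthogonal ensemble (COE). Everything else, including barriers, open channels and short orbits, sends the wave back with a symmetric matrix $A(k)$. This matrix is meromorphic in the spectral parameter $k$, which may be the energy or $1/\hbar$.

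The resonances are the zeros of $\det[1-UA(k)]$. Away from the poles of $A$, their mean density in the complex plane is

$$
\rho(k)=\frac1{4\pi}\nabla_k^2\,\Phi\big(A(k)\big),\qquad
\Phi(A)=\big\langle\ln|\det(1-UA)|^2\big\rangle . \tag{2}
$$

At complex $k$, some modes are damped and others amplified. We therefore need $\Phi$ for an arbitrary symmetric matrix.

Let $x_j>0$ be the eigenvalues of $A^\dagger A$, and set

$$
g_j=\frac{1+x_j}{1-x_j},\qquad
F(\lambda)=\prod_{j=1}^N\Big(1-\frac{\lambda}{g_j}\Big),\qquad
W(\lambda)=(1-\lambda^2)F(\lambda). \tag{3}
$$

The function $w=W^{-1/2}$ is taken positive on $(-1,1)$, with cuts along the rest of the real axis. Our main result is that, **for every $N$ and every invertible symmetric $A$,**

$$
\boxed{\;\Phi(A)=\ln|\det A|^2+\Psi,\qquad \Psi=\frac{i}{4\pi}\int_{-1}^1G(\lambda)\,d\lambda\;} \tag{4}
$$

where

$$
G(\lambda)=W(\lambda)\int_{s_0-i\infty}^{s_0+i\infty}\!d\lambda_1\int_{s_0-i\infty}^{\lambda_1}\!d\lambda_2\,
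\frac{(\lambda_1-\lambda_2)\,w(\lambda_1)w(\lambda_2)}{(\lambda_1-\lambda)^2(\lambda_2-\lambda)^2}. \tag{5}
$$

Both integrals run along a vertical line with $\lambda<s_0<1$.

When the positive $g_j$ are distinct, the line can be folded onto the cut $[1,\infty)$. Let $w_\pm$ be the values of $w$ on the upper and lower edges. For two points $p_1>p_2$ of the cut, the four choices of edges add up to $[w_+(p_1)+w_-(p_1)][w_+(p_2)-w_-(p_2)]$. Hence

$$
\Psi=-\frac1\pi\int_{-1}^1\!d\lambda\,W(\lambda)\iint_{1<p_2<p_1}\!\!dp_1dp_2\,
\frac{(p_1-p_2)\,\mathrm{Re}\,w_+(p_1)\,\mathrm{Im}\,w_+(p_2)}{(p_1-\lambda)^2(p_2-\lambda)^2}. \tag{6}
$$

Only the modes with $x_j<1$ produce branch points in this region.

Two special cases connect with earlier work. Replacing $A$ by $A/z$ shows that the mean number of eigenvalues of $UA$ inside the circle of radius $|z|$ is $d\Psi(x_j/|z|^2)/d\ln|z|^2$. This solves the problem posed in [13].

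Next, take a fixed number of channels with transmissions $T_c$, multiply $A$ by $e^{\kappa/2N}$, and let $N\to\infty$. Here $\kappa$ is $2\pi$ times the width in units of the mean spacing. Then

$$
F\to e^{\kappa\lambda/2}\prod_c(1-\lambda/g_c),\qquad g_c=2/T_c-1 .
$$

The limit may be taken under the integrals by Eq. (A7). The distribution $\partial_\kappa^2\Psi$ becomes Eq. (3) of [7]. That formula suggested the form of Eq. (5). What is new is its exact validity at finite $N$ for arbitrary $A$, and its proof.

## III. The hydrogen atom in parallel fields

In the scaled units of [6], the Hamiltonian is

$$
H=\frac{\mathbf p^2}{2}-\frac1{\sqrt{\varrho^2+z^2}}-fz+\frac{\varrho^2}{8}=\epsilon , \tag{7}
$$

where $\varrho$ is the distance from the axis and $f\ll1$. We write $\hbar$ for the effective Planck constant and $m$ for the magnetic quantum number. Following [6], we subtract the transverse zero-point energy, and define

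$$
\hat\epsilon=\epsilon-\tfrac12(|m|+1)\hbar,\qquad
\delta=-2\sqrt f-\hat\epsilon,\qquad \omega=\sqrt2\,f^{3/4}.
$$

Thus $\delta$ is the distance below threshold, assumed small compared with $\sqrt f$, and $\omega$ is the barrier frequency.

Far from the nucleus, the transverse motion is adiabatic, with frequency $\Omega=(1/4+z^{-3})^{1/2}$. At the saddle, $\Omega\simeq1/2+f^{3/2}$. The parabolic barrier formula [15] gives, for the lowest Landau channel,

$$
T=\frac1{1+e^{2\pi\nu}},\qquad \nu=\frac{\delta}{\hbar\omega}+\frac{(|m|+1)\,\omega}{2}. \tag{8}
$$

The next channel opens an energy $\hbar\gg\hbar\omega$ higher, so one channel suffices throughout the threshold region.

Deep below the barrier, Eq. (8) becomes

$$
T\simeq e^{-2\pi\delta/\hbar\omega}\,\exp\big[-\sqrt2\,\pi(|m|+1)f^{3/4}\big]. \tag{9}
$$

The second factor is lost in the approximation $\Omega=1/2$ used in [6]. For $m=0$ and $f=0.0025$, it equals $0.952$, which accounts for the reported mean width.

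The return amplitude is calculated in Appendix B. Near the nucleus, the linearized transverse motion reduces to scattering by an inverted quartic potential. The result involves the spectral determinant $D$ of the quartic oscillator:

$$
R=|D|^{-(|m|+1)},\qquad \phi=(|m|+1)(\pi-\arg D+\vartheta), \tag{10}
$$

$$
\ln\frac D2=-Z_1E\,e^{i\pi/3}-\Big(\frac{Z_2E^2}{2}+Z'C\Big)e^{2i\pi/3}+O(f^{3/2}). \tag{11}
$$

The parameters are

$$
E=\tfrac65\,2^{1/3}|\hat\epsilon|,\qquad
C=2^{5/3}\Big(\frac{51\hat\epsilon^2}{175}-\frac{3f}{7}\Big),\qquad
\vartheta=\frac\omega2\Big(\ln\frac{64\sqrt f}{\delta}-\frac{16}{3}\Big). \tag{12}
$$

The constants $Z_1=2.2899$ and $Z_2=0.9963$ are the sums of the inverse and inverse squared eigenvalues of $-d^2/dq^2+q^4$ [16], and $Z'=-0.5941$. The powers $|m|+1$ in $R$ agree with the rule used in [6]. At threshold and for $m=0$,

$$
R\simeq\tfrac12\exp\big(3.462\sqrt f-1.582f\big).
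$$

For $m=0$, $f=0.0025$ and $\hat\epsilon=-0.1005$, the formulas compare with the published values as follows.

| Quantity | Eqs. (9)–(12) | Ref. [6] |
|---|---|---|
| Mean rescaled width | 0.952 | $0.95\pm0.03$ |
| $R$ | 0.593 | 0.592 (classical), $0.589\pm0.005$ (quantum) |
| $\phi/2\pi$ | 0.553 | 0.54 (fitted, no error quoted) |

The small difference in $\phi$ is of the size of the neglected $O(\hbar)$ terms.

When $\nu$ is not large, the phase must be made uniform at the barrier top [15]. The term $\nu\ln\nu-\nu$ in $S/\hbar$ is then replaced by $\arg\Gamma(\frac12+i\nu)$. With $S_0=\frac{8\sqrt2}{3}f^{-1/4}$, Eq. (B1) gives

$$
\theta=\frac{S_0}{\hbar}+\arg\Gamma\big(\tfrac12+i\nu\big)-\nu\ln\frac{12S_0}{e^4\hbar}
+(|m|+1)\Big(\arg D-\pi+\frac{2\omega}3\Big). \tag{13}
$$

This holds on both sides of the threshold. At $1/\hbar=40$, the replacement lowers the effective value of $\phi/2\pi$ to $0.548$.

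## IV. Scarring and the width distribution across the threshold

In the spirit of [3], we take the dynamics to be random except for the known return amplitude. Let $\mathcal U$ be a COE matrix of size $N+1$, with $N\ge2$, conditioned on $\mathcal U_{00}=R$. The barrier multiplies component $0$ by $r=\sqrt{1-T}$. With $\zeta=e^{i\theta}$, the resonances are the zeros of

$$
d(\zeta)=\det\big[1-\zeta\,\mathcal U\,\mathrm{diag}(r,1,\dots,1)\big].
$$

There are $N+1$ of them per period of $\theta$. We treat $r>0$ and $R$ as constant over one period. If they vary, Eq. (2) still applies.

The law of $\mathcal U$ is invariant under $\mathcal U\to(1\oplus Q^T)\,\mathcal U\,(1\oplus Q)$ for $Q\in U(N)$. Such a transformation brings the first column to $(R,\sqrt{1-R^2},0,\dots)$. Symmetry and unitarity then fix the upper $2\times2$ block, whose other diagonal element is $-R$. Eliminating component $0$ gives

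$$
d(\zeta)=(1-rR\zeta)\det\big[1-U\zeta\,(a\oplus V)\big],\qquad a=\frac{r\zeta-R}{1-rR\zeta}. \tag{14}
$$

Here $U=QQ^T$ belongs to the COE, and $V$ is a symmetric unitary matrix independent of $U$.

Put $\mathrm{Im}\,\theta=-\eta$ and $\kappa=2(N+1)\eta$. Then $x_1=|\zeta a|^2$, and all the other $x_j$ equal $e^{2\eta}$. For $x_1\ge1$, $\Psi$ vanishes. Otherwise, with $g=g_1$, Eq. (6) reads

$$
\Psi=\frac1\pi\int_{-1}^1\!d\lambda\int_g^\infty\!dp_1\int_1^g\!dp_2\,
\frac{W(\lambda)\,(p_1-p_2)}{(p_1-\lambda)^2(p_2-\lambda)^2\sqrt{|W(p_1)W(p_2)|}}, \tag{15}
$$

$$
W(\lambda)=(1-\lambda^2)(1-\lambda/g)(1+\lambda\tanh\eta)^{N-1}.
$$

By Jensen's formula, the average of $\ln|d|^2$ over $\mathrm{Re}\,\theta$ equals the mean of $(\kappa-\kappa_n)_+$ over the resonances. Using Eqs. (4) and (14) and differentiating twice, we obtain the exact width distribution

$$
\boxed{\;P(\kappa)=\frac{d^2}{d\kappa^2}\left[\overline\Psi+\ln_+\frac{R^2e^{-2\eta}}{r^2}\right]\;} \tag{16}
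$$

The bar denotes the average over $\mathrm{Re}\,\theta$, and $\ln_+=\max(\ln,0)$. Equation (16) replaces Eq. (1) for all $T$ and $N$.

Consider first weak tunneling at finite $N$. For $T\to0$ with $\eta=O(T)$, one has $1/g\simeq T\bar y/2-\eta(1+\bar y)$. The integrals over $\lambda$ and $p_2$ decouple and give a factor 4. With $p_1=g/\sigma$,

$$
\Psi\simeq\frac{4}{\pi g}\int_0^1\frac{\sigma^{N/2}\,d\sigma}{\sqrt{1-\sigma}\,(\sigma+g\eta)^{(N-1)/2}} .
$$

This has the form $g^{-1}h(g\eta)$ with $1/g$ linear in $\eta$, so its second derivative is $g^3(T\bar y/2)^2h''$. Euler's beta integral gives

$$
h''(s)=\frac{2N}{B}\,s^{-1/2}(1+s)^{-(N+2)/2},\qquad B=B\big(\tfrac12,\tfrac{N-1}2\big).
$$

In terms of $y=\kappa/T$ and $v=y/(N+1)<1$, we find

$$
P(y)=\frac{N}{(N+1)^2B}\int_0^{2\pi}\frac{d\theta}{2\pi}\,
\frac{1}{\sqrt{\bar yv}\,(1-v)^{5/2}}\left[1-\frac{v}{\bar y(1-v)}\right]_+^{(N-3)/2}. \tag{17}
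$$

This tends to Eq. (1) as $N\to\infty$. At finite $N$, however, the distribution ends at $y=(N+1)(1+R)/2$. The large widths favored by scarring are the ones most affected.

Consider next $N\to\infty$ at fixed $T$ and $\kappa$. Equation (15) is bounded by its $N=1$ value, $-\ln x_1$, so the limit commutes with the average over $\theta$. The bracket in Eq. (16) is convex, and the distributions therefore converge weakly to

$$
P_\infty(\kappa)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,P_1\big(\kappa;T_{\rm eff}(\theta)\big),\qquad
T_{\rm eff}=1-|a|^2=\frac{T(1-R^2)}{1+r^2R^2-2rR\cos\theta}. \tag{18}
$$

Here $P_1$ is the one-channel distribution of [7]. The contrast of the modulation is governed by $rR$, so it fades as the barrier opens.

The effective transmission reaches unity only for $\theta=0$ and

$$
T=T_*=1-R^2 .
$$

For the $m=0$ series above, $T_*\simeq0.65$, which is reached about $0.1\,\hbar\omega$ above the barrier top. The mean of Eq. (18) is

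$$
\int\kappa P_\infty\,d\kappa=-\overline{\ln|a|^2}=-\ln\max(r^2,R^2). \tag{19}
$$

It stops growing at $T_*$, because the scar then acts as the bottleneck. The mean over all resonances is $-\ln r^2$ at every finite $N$. The excess is carried by a vanishing fraction of very broad resonances, as in resonance trapping [17].

At $T_*$, the tail becomes algebraic. To see this, eliminate the modes $2,\dots,N$ from $\det(1-U^\dagger A^{-1})$. Averaging over the phase of the remaining mode gives $\Psi=\langle\ln_+(|b|^2/x_1)\rangle$, where $b$ is the reflection amplitude of the core with uniform absorption $\kappa$.

For $\kappa\gg1$, $b$ is known to be complex Gaussian with $\langle|b|^2\rangle=2/\kappa$ [18]. Since $|a|\simeq R|\theta|/(1-R^2)$ near $\theta=0$,

$$
\overline\Psi\simeq\frac2\pi\,\frac{1-R^2}{R}\,\langle|b|\rangle=\frac{1-R^2}{R}\sqrt{\frac{2}{\pi\kappa}} .
$$

Convexity allows us to differentiate this once. The fraction of resonances broader than $\kappa$ is

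$$
\int_\kappa^\infty P_\infty(\kappa')\,d\kappa'\simeq\frac{1-R^2}{R\sqrt{2\pi}}\;\kappa^{-3/2}. \tag{20}
$$

The variance of the limiting distribution is thus infinite at critical coupling.

## V. Conclusion

We have obtained the exact resonance density of a COE system with arbitrary short-time dynamics and arbitrary opening. The law of Delande and Zakrzewski is the one-channel case in the double limit $T\to0$, $N\to\infty$. The distribution of Sommers, Fyodorov and Titov is the limit $N\to\infty$ with constant couplings. For hydrogen, the transmission, the scar amplitude and the phase are now explicit functions of the fields and the energy, and they agree with the published calculations.

The saturation (19) and the tail (20) are predictions that remain to be tested on the atom. In Sec. IV we retained only the axial orbit. The off-axis recurrences seen in [6] can be included in $A(k)$, but we have not calculated their amplitudes.

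## Appendix A: Proof of the formula for $\Phi$

We show that both sides of Eq. (4) solve the same elliptic equation with the same boundary values.

Any symmetric $A$ can be written as $V\,\mathrm{diag}(\sqrt{x_j})\,V^T$ with $V$ unitary. By invariance of the COE, $\Phi$ depends only on the numbers $c_j=1/g_j\in(-1,1)$. We call a point *regular* if the $c_j$ are distinct and $0<|c_j|<1$. We prove by induction on $N$ that

$$
\Delta=\Phi-\sum_j\ln x_j-\Psi
$$

vanishes. For $N=0$ this follows from Eq. (6), since $\mathrm{Re}\,w_+=0$.

### 1. Continuity and reduction

The function $\Phi-\sum_j\ln(1+x_j)$ extends continuously to the closed cube $[-1,1]^N$. Indeed, it is the average of

$$
\ln\Big|\det\Big[\mathrm{diag}\,(1+x_j)^{-1/2}-U\,\mathrm{diag}\big(x_j/(1+x_j)\big)^{1/2}\Big]\Big|^2 .
$$

These determinants form a compact family of polynomials in $U$. None vanishes identically on the COE, as diagonal $U$ shows. Their logarithms are therefore uniformly integrable.

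If $x_N=1$, eliminating the last mode gives $\det(1-UA)=(1-U_{NN})\det(1-U'A')$. The matrix $U'$ is symmetric and unitary, and its law is invariant under $U'\to V^TU'V$. It thus belongs to the COE of size $N-1$. The first factor has zero mean logarithm, because $|U_{NN}|\le1$ and its phase is uniform.

The variable $x_N$ also drops out of $F$. By the induction hypothesis, $\Delta=0$ whenever some $c_j=0$.

### 2. The equation implied by flux conservation

Let $Z=\det(U^\dagger-A)$, and let $M$ be the adjugate of $U^\dagger-A$. Put $\mathcal T=1-A^\dagger A$ and $\partial_{ij}=\frac12(1+\delta_{ij})\,\partial/\partial A_{ij}$, so that $\partial_{ij}Z=-M_{ij}$. Consider the operator

$$
\mathcal D=\sum_{ijkl}\mathcal T_{ki}\mathcal T_{lj}\,\partial_{ij}\bar\partial_{kl},
$$

which is Hua's invariant Laplacian [19]. For $\varepsilon>0$,

$$
\mathcal D\ln(|Z|^2+\varepsilon^2)=\frac{\varepsilon^2\,\mathrm{tr}(M^\dagger\mathcal TM\mathcal T^T)}{(|Z|^2+\varepsilon^2)^2}. \tag{A1}
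$$

Since $AM=U^\dagger M-Z$ and $U$ is unitary,

$$
M^\dagger\mathcal TM=Z^*U^\dagger M+ZM^\dagger U-|Z|^2 .
$$

The right side of Eq. (A1) is therefore locally bounded by a constant times $1+\|M\|/|Z|$. This is locally integrable in $A$, because $M/Z$ is the logarithmic gradient of a polynomial. The right side also tends to zero wherever $Z\ne0$. By dominated convergence, $\mathcal D\ln|Z|^2=0$ as a distribution for each $U$. Hence $\mathcal D\Phi=0$.

The operator $\mathcal D$ is invariant under $A\to V^TAV$, so we may evaluate it at diagonal $A$. An off-diagonal element $A_{ij}$ shifts $x_i$ only at second order, and the coefficient of $|A_{ij}|^2$ is $2x_i/(x_i-x_j)$. On functions of the $x_j$, this gives

$$
\mathcal D=\sum_i(1-x_i)^2\partial_{x_i}x_i\partial_{x_i}
+\sum_{i<j}\frac{(1-x_i)(1-x_j)}{x_i-x_j}\big(x_i\partial_{x_i}-x_j\partial_{x_j}\big).
$$

In the variables $g_j$, the same operator is

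$$
\mathcal L=\sum_i\partial_{g_i}(g_i^2-1)\partial_{g_i}+\sum_{i\ne j}\frac{g_i^2-1}{g_i-g_j}\,\partial_{g_i}. \tag{A2}
$$

It is elliptic at regular points, where distributional solutions are therefore smooth. It annihilates both $\Phi$ and $\sum_j\ln x_j$.

### 3. The integral solves the same equation

Set $\lambda_0=\lambda$ and $(e_0,e_1,e_2)=(1,-\frac12,-\frac12)$. Then $G=\iint\mu K\,d\lambda_1d\lambda_2$, with

$$
K=\prod_aF(\lambda_a)^{e_a},\qquad
\mu=\prod_a(1-\lambda_a^2)^{2e_a^2-1}\prod_{a<b}(\lambda_a-\lambda_b)^{4e_ae_b}.
$$

We claim that

$$
\mathcal LK=-\sum_a\frac1{2e_a\mu}\,\partial_{\lambda_a}\big[(\lambda_a^2-1)\,\mu\,\partial_{\lambda_a}K\big]. \tag{A3}
$$

Identities of this type are known from the theory of disordered wires [20].

To check it, put $S_a=\sum_j(g_j-\lambda_a)^{-1}$ and $S_a'=\sum_j(g_j-\lambda_a)^{-2}$. Because $\sum_ae_a=0$,

$$
(g_j^2-1)\,\partial_{g_j}\ln K=\sum_ae_a\lambda_a+\sum_a\frac{e_a(\lambda_a^2-1)}{g_j-\lambda_a}.
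$$

Inserting this in Eq. (A2) and using partial fractions gives

$$
\frac{\mathcal LK}{K}=\sum_a\Big\{(\lambda_a^2-1)\Big[e_a\big(e_a-\tfrac12\big)S_a'-\tfrac12e_aS_a^2\Big]
+2e_aS_a\Big[e_a\lambda_a+(\lambda_a^2-1)\sum_{b\ne a}\frac{e_b}{\lambda_a-\lambda_b}\Big]\Big\}.
$$

Using $\partial_{\lambda_a}K=-e_aS_aK$, the right side of Eq. (A3) gives the same expression with $\frac12$ in place of $e_a(e_a-\frac12)$. These coefficients coincide for $e_a=1$ and $e_a=-\frac12$, which proves the claim.

Now integrate Eq. (A3) against $\mu$. The terms $a=1,2$ give no boundary contribution: $\mu$ vanishes at $\lambda_1=\lambda_2$, and the flux decays at infinity. We are left with

$$
\mathcal LG=\tfrac12\,\partial_\lambda\big[(1-\lambda^2)\,G\,F'/F\big]. \tag{A4}
$$

At $\lambda\to-1$, $G$ is bounded. At $\lambda\to1$, we use the folded form (6). There $p_1$ stays away from 1, since $\mathrm{Re}\,w_+=0$ below the first positive $g_j$. The $p_2$ integral is $O\big((1-\lambda)^{-3/2}\big)$, so $G=O\big((1-\lambda)^{-1/2}\big)$.

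The bracket in Eq. (A4) therefore vanishes at both ends, locally uniformly on the regular set. Hence $\mathcal L\Psi=0$.

### 4. The logarithmic singularities agree

Let $G_L$ be the integral (5) with $-1<s_0<\lambda$. For fixed $\lambda$, define $u(s)=w(s)/w(\lambda)$ and $\sigma=u'(\lambda)$, and

$$
I_1(s)=\int_{-i\infty}^s\frac{u\,ds'}{s'-\lambda},\qquad
I_2(s)=\int_{-i\infty}^su\Big[\frac1{(s'-\lambda)^2}-\frac{\sigma}{s'-\lambda}\Big]ds' .
$$

On either line, the double integral equals

$$
\int(I_2\,dI_1-I_1\,dI_2)=2\int I_2\,dI_1-I_1(i\infty)I_2(i\infty).
$$

An integration by parts gives

$$
I_2(s)=-\frac{u(s)}{s-\lambda}+\int_{-i\infty}^s\frac{u'-\sigma u}{s'-\lambda}\,ds' ,
$$

so $I_2$ is single valued near $\lambda$. Let $J$ be the last integral at $s=\lambda$. Then $I_2(i\infty)=J-J^*$, and the residue of $I_2\,dI_1$ at $\lambda$ is $J-2\sigma$. Moving the line across $\lambda$ changes $I_1(i\infty)$ by $2\pi i$. Therefore

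$$
G-G_L=4\pi i\,(\mathrm{Re}\,J-2\sigma)=4\pi i\,\frac{d}{d\lambda}\big(Y+\ln W\big), \tag{A5}
$$

where

$$
Y(\lambda)=-\lim_{\varepsilon\to0}\Big[\ln\varepsilon+\int_\varepsilon^\infty\mathrm{Re}\,\frac{w(\lambda+it)}{w(\lambda)}\,\frac{dt}{t}\Big]. \tag{A6}
$$

For $\lambda\to1$, rescale $t$ by $1-\lambda$. The ratio in Eq. (A6) tends to $(1-it)^{-1/2}$, and is bounded in modulus by that function. Thus $Y+\ln(1-\lambda)$ tends to a constant independent of the $c_j$, namely $-\ln4$. Integrating Eq. (A5) from 0 to 1 yields

$$
\Psi+\ln F(1)=\ln2+Y(0)+\frac{i}{4\pi}\Big[\int_{-1}^0G\,d\lambda+\int_0^1G_L\,d\lambda\Big]. \tag{A7}
$$

We may take $s_0=\frac12$ in the first integral and $s_0=-\frac12$ in the second. On these lines $|1-c_js|\ge\frac12$, so the right side is continuous on the closed cube.

Since $F(1)=\prod_j2x_j/(1+x_j)$, Step 1 shows that $\Delta$ is continuous on the closed cube too.

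### 5. Maximum principle

Write $g_j=\pm\cosh t_j$, and define

$$
\mathcal J=\prod_j\sqrt{g_j^2-1}\;\prod_{i<j}|g_i-g_j| .
$$

Then $\mathcal L=\mathcal J^{-1}\sum_j\partial_{t_j}\mathcal J\partial_{t_j}$. Moreover, $\mathcal J$ is proportional to $|\det[(\pm1)^{l-1}\sinh lt_j]|$, with $l,j=1,\dots,N$. Consequently, at regular points,

$$
\mathcal L\ln\mathcal J=\mathcal J^{-1}\sum_j\partial_{t_j}^2\mathcal J=\sum_{l=1}^Nl^2>0 .
$$

Consider the compact set where $c_*\le|c_j|\le1$ for all $j$. On this set, $\mathcal J$ is continuous and vanishes exactly at the nonregular points. For $\varepsilon>0$, the function $\pm\Delta+\varepsilon\ln\mathcal J$ thus attains its maximum at a regular point.

That point cannot be interior, because $\mathcal L$ applied to this function is strictly positive. It therefore has some $|c_j|=c_*$. Letting $\varepsilon\to0$, we bound $|\Delta|$ by its supremum on these faces.

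That supremum tends to zero with $c_*$, because $\Delta$ is uniformly continuous and vanishes when some $c_j=0$. Hence $\Delta=0$ at all regular points, and everywhere by continuity. This proves Eq. (4).

As a check, take $N=2$, $x_1\to0$ and $x_2\to\infty$. Then $w=1/(1-\lambda^2)$, and Eq. (A7) can be evaluated by residues. It gives $\Phi-\ln x_2\to2\ln2-2$, which is indeed $\langle\ln|U_{22}|^2\rangle$.

## Appendix B: The return amplitude along the field axis

The axial motion obeys $\dot z^2=2(\hat\epsilon+1/z+fz)$. Measure time from the collision with the nucleus, and set $v=(z\sqrt f)^{1/2}$. At $\delta=0$, one finds $\omega t/2=\operatorname{artanh}v-v$, and the action is $S_0$.

For small $\delta>0$, we match $1-v\simeq2e^{-2-\omega t}$ to the hyperbolic motion near the saddle. The period and action are

$$
\tau=\frac1\omega\ln\frac{64\sqrt f}{e^4\delta},\qquad S=S_0-\delta\Big(\tau+\frac1\omega\Big). \tag{B1}
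$$

For the parameters of the table, $S/2\pi=2.655$, as found in [6].

A wave concentrated along the axis has the transverse profile

$$
\varrho^{|m|}u^{-(|m|+1)}e^{i\dot u\varrho^2/2\hbar u},\qquad \ddot u+\Big(\frac14+\frac1{z^3}\Big)u=0 .
$$

The incoming lowest Landau state corresponds to $u=e^{it/2}$. After the collision, $u=\alpha e^{it/2}+\beta e^{-it/2}$. A Gaussian integral gives the amplitude $(\alpha e^{it/2})^{-(|m|+1)}$ for remaining in that state. The factor $e^{-i(|m|+1)t/2}$ is accounted for by evaluating $S$ at $\hat\epsilon$ instead of $\epsilon$.

There is no additional Maslov phase. In semiparabolic coordinates, the collision is a radial passage through the origin of a plane, which gives $-i(-1)^m$. The change of sign of $u$ at the collision gives $(-1)^{|m|+1}$, and the outer turning point gives $-i$. The product is 1.

Near the nucleus,

$$
t=\frac{\sqrt2}{3}z^{3/2}\Big[1-\frac{3}{10}\hat\epsilon z+\frac37\Big(\frac{3\hat\epsilon^2}{8}-\frac f2\Big)z^2+\dots\Big].
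$$

Inverting this series and setting $t=2\xi^3/3$ and $u=\xi\,n(\xi)$, we obtain

$$
n''+(\xi^4+C\xi^2+E)\,n=0, \tag{B2}
$$

with $E$ and $C$ given by Eq. (12). The omitted terms are $O(f^{3/2})$. The function $n$ is regular at the collision. The case $E=C=0$ is the Bessel problem familiar from the bifurcation cascade of the axial orbit in a pure magnetic field [21].

Let $j\sim\xi^{-1}e^{i(\xi^3/3+C\xi/2)}$ be the outgoing solution for $\xi\to+\infty$. Our solution is $-j^*(-\xi)$ for $\xi<0$, and $\alpha j+\beta j^*$ for $\xi>0$. The Wronskian at the origin gives $\alpha=-i\,[j(0)j'(0)]^*$.

Under the rotation $\xi=e^{i\pi/6}q$, one has $j=e^{-i\pi/6}\psi(q)$. Here $\psi$ is the decaying solution of

$$
-\psi''+\big(q^4-e^{2i\pi/3}Cq^2-e^{i\pi/3}E\big)\psi=0 .
$$

Its spectral determinant is $D=-\psi(0)\psi'(0)$ [16]. Hence

$$
\alpha=-D^*. \tag{B3}
$$

For $E=C=0$, $\psi=\sqrt{2q/3\pi}\,K_{1/6}(q^3/3)$, and $D=2$. The dependence on $E$ follows from the product formula for $D$, and gives the terms $Z_1$ and $Z_2$ of Eq. (11).

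The first-order response of $\ln D$ to a potential $q^l$ is the finite part of its trace with the Green function. With $s=(l+2)/3$, this is

$$
\sum_\pm\int_0^\infty\frac{q^{l+1}}{3}\,K_{1/6}\Big(\frac{q^3}3\Big)I_{\pm1/6}\Big(\frac{q^3}3\Big)dq
=\frac{3^{(l-4)/3}\,\Gamma(\frac s2)\Gamma(\frac{1-s}2)}{4\sqrt\pi}\sum_\pm\frac{\Gamma(\frac s2\pm\frac16)}{\Gamma(1-\frac s2\pm\frac16)} .
$$

It equals $Z_1$ for $l=0$ and $Z'$ for $l=2$, which completes Eq. (11).

Finally, far from the nucleus, $u$ accumulates the extra phase $\int(\Omega-\frac12)\,dt\simeq\int dt/z^3$. The powers of $\xi$ arising at the lower limit are already contained in $j$, so only the finite part remains:

$$
\vartheta=2\omega\ \mathrm{f.p.}\!\int\frac{dv}{v^4(1-v^2)}=f^{3/2}\tau-\frac{2\omega}{3}.
$$

The round-trip amplitude is $e^{iS/\hbar}(\alpha e^{i\vartheta})^{-(|m|+1)}$. Together with Eqs. (B1) and (B3), this gives Eqs. (10) and (12).
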